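\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\bb{\mathsf{b}}
\def\dd{\mathsf{d}}
\def\la{\langle}
\def\ra{\rangle}
\def\tr{\operatorname{tr}}
\def\ind{\mathbf{1}}

\title{\Large\bf Fleming-Viot limits under fast density regulation without irreducibility or linear stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Gupta's multi-type spatial population, in which density-dependent births and deaths are $N$ times faster than all other events. Gupta obtained a Fleming-Viot limit when the rates are analytic at a linearly stable equilibrium and the mean matrix there is irreducible. We first determine the limit at every linearly stable nonzero equilibrium, for $C^2$ rates. It is a system of interacting Fleming-Viot processes. Its colonies exchange mass at explicit rates, although the birth rates linking them vanish at the equilibrium. At a positive equilibrium with positive death rates we then remove smoothness and stability, and give a criterion that is sufficient and, for the model without selection, dispersal and immigration, necessary: the density and the type of one ancestral line must converge. In the irreducible case, for rates that are merely continuous at the equilibrium, the Fleming-Viot limit holds if and only if the density converges. Counterexamples show that the first result fails for $C^{1,1}$ rates, and that it fails under asymptotic stability even for polynomial rates.
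\end{abstract}

\noindent Keywords: density dependence; interacting Fleming-Viot processes; stepping stone model; reproductive value; separation of timescales\\
Mathematics Subject Classification (2020): 60J68; 60J85; 60F17; 92D25

\section{Introduction}

The classical models of population genetics prescribe the number of individuals. In ecological models this number is random, and it stays near an equilibrium only because births and deaths respond to the density. Gupta \cite{Gupta} connected the two descriptions for a population with $q$ types living in a compact space $E$. He showed that if density regulation is much faster than migration, selection and immigration, then all types come to share one spatial distribution, which evolves as a Fleming-Viot process.

His theorem needs three hypotheses on the equilibrium $h^*$ of the density. The Jacobian of the mean dynamics must be stable, the mean matrix $A(h^*)$ must be irreducible, and the rates must be analytic at $h^*$. Irreducibility excludes Lotka-Volterra communities, in which each species breeds true, and it excludes every equilibrium from which some type is absent. Linear stability excludes critical parameter values. We determine what happens without these hypotheses.

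Our first result keeps linear stability and drops the other two. The limit then has one Fleming-Viot component, or \emph{colony}, for each recurrent class of the chain that describes the type of an ancestral line. The colonies need not be independent. A birth rate that links two of them vanishes at $h^*$, but it is of order $1/N$ at a typical fluctuation of the density, and this is the order that survives in the limit. Types absent from the equilibrium also leave a trace. They are present in numbers of order one, and they can make the rate of exchange depend on the spatial state of the population.

Our second result assumes neither stability nor smoothness. At a positive equilibrium it reduces convergence of the population to two conditions on the path of the density, and shows that they cannot be weakened. When $A(h^*)$ is irreducible, the only condition is that the density converges. In particular, Gupta's conclusion holds at every asymptotically stable equilibrium with irreducible mean matrix and locally Lipschitz rates. One might hope that asymptotic stability gives a limit in the reducible case too. We show that it does not.

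The closest later work that we know is that of Forien, Schertzer, Talyig\'as and Tourniaire \cite{FSTT}. They obtain a Wright-Fisher limit for the neutral fractions of a general class of diffusions, assuming a $C^3$ mean matrix, a stable Jacobian and irreducibility. Andr\'e, Foutel-Rodier and Schertzer \cite{AFS} obtain Kingman's coalescent for one type, with general offspring laws, at a linearly stable equilibrium. Billiard, Ferri\`ere, M\'el\'eard and Tran \cite{BFMT} derive Fleming-Viot limits for a neutral marker under Lotka-Volterra competition, and describe separate Fleming-Viot processes for coexisting traits. When the sizes of the subpopulations are prescribed, the collapse of fast migration classes into colonies is known from Nordborg and Krone \cite{NK}. For interacting Fleming-Viot processes we refer to \cite{DGV}.

The proofs in \cite{Gupta,FSTT} use Katzenberger's theory \cite{Kat} and a smooth change of variables. We weight the types by their reproductive values at $h^*$, which leaves a drift multiplied by $N$. Under linear stability we control this drift by applying It\^o's formula to quadratic functions. Without stability we make the density autonomous by a change of measure, condition on its whole path, and use the reproductive values determined by that path. Conditioning on the population size goes back to Perkins \cite{Perkins} and Donnelly and Kurtz \cite{DK} for one neutral type. Ancestral lines in a given random environment are used by Sagitov, Jagers and Vatutin \cite{SJV}.

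Section 2 contains the model and the results, Section 3 gives applications and counterexamples, and Section 4 contains the proofs. Uniqueness of the limit is proved in the appendix.

\section*{Notation}
We write $\mathcal M_F(E)$ and $\mathcal P(E)$ for the finite measures and the probability measures on $E$, with the weak topology, and $\la f,\mu\ra=\int f\,d\mu$. Convergence in distribution is denoted by $\Rightarrow$. For processes it refers to the Skorohod topology on $[0,\infty)$. A matrix is \emph{stable} if its eigenvalues have negative real parts. The symbol $|\cdot|$ is any fixed norm on vectors or matrices, and $C$ is a constant that does not depend on $N$. A sequence $t_N$ is \emph{admissible} if $t_N\to0$ and $Nt_N\to\infty$.

\section{Model descriptions and the main results}

\subsection{The mathematical model}

We combine the four models of \cite{Gupta}. Let $E$ be a compact metric space and $Q=\{1,\dots,q\}$. The state is $\mu=(\mu_1,\dots,\mu_q)$, where $\mu_i$ puts mass $1/N$ at the location of each individual of type $i$. Its \emph{density} is $h=H(\mu)=(\la1,\mu_i\ra)_{i\in Q}$. At density $h$ the following events occur.
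\begin{itemize}
\item Individuals move independently, those of type $i$ with Feller generator $B_i$.
\item An individual of type $i$ at $x$ has a child of type $j$ at rate $N\beta_{ij}(h)$. The child is placed according to a probability kernel $P^N_{ij}(x,\cdot)$. At the additional rate $\bb_{ij}(x,h)$ it has a child of type $j$ placed at $x$.
\item An individual of type $i$ at $x$ dies at rate $N\rho_i(h)+\dd_i(x,h)$.
\item Immigrants of type $j$ arrive at rate $N\kappa_j(h)$, with location law $\Theta_j$.
\end{itemize}
As in \cite{Gupta}, the functions $\bb_{ij}$ and $\dd_i$ are bounded and continuous, and $\kappa_j$ is continuous with at most linear growth. There is a dense algebra $\mathcal D_0\subset C(E)$, containing $1$ and contained in the domain of every $B_i$, such that $N(P^N_{ij}f-f)$ converges uniformly to some $C_{ij}f\in C(E)$ for $f\in\mathcal D_0$. We call $\beta_{ij}$ and $\rho_i$ \emph{the rates}. They are measurable, $\beta_{ij}$ is bounded, and $\rho_i$ is locally bounded. These bounds prevent explosion.

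We denote the process by $\mu^N$ and its density by $h^N$. In the \emph{basic model}, $\bb$, $\dd$ and $\kappa$ vanish and $P^N_{ij}(x,\cdot)=\delta_x$.

\subsection{The density regulation mechanism}

Let $A_{ji}(h)=\beta_{ij}(h)-\ind_{i=j}\rho_i(h)$ and $\theta(h)=A(h)h$. Throughout, $h^*\in\R^q_+\setminus\{0\}$ satisfies $\theta(h^*)=0$ and the rates are continuous at $h^*$. A star denotes evaluation at $h^*$. Put $S=\{i:h_i^*>0\}$ and $Z=Q\setminus S$. The equilibrium equation reads
\begin{equation}\label{balance}
\beta^*_{ik}=0\quad(i\in S,\ k\in Z),\qquad \sum_{i\in S}\beta^*_{ij}h_i^*=\rho_j^*h_j^*\quad(j\in S).
\end{equation}
Hence $G_{ji}=A^*_{ji}h^*_i/h^*_j$ is the generator of a Markov chain on $S$. It describes the type of an ancestral line followed backwards in time. Its recurrent classes $Q_1,\dots,Q_r$ are the \emph{colonies}. Let $\pi_{aj}$ be the stationary law on $Q_a$, extended by zero, and let $\phi_{ia}$ be the probability of reaching $Q_a$ from $i$. As matrices,
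\[
\pi\phi=I,\qquad \pi G=0,\qquad e^{uG}\to\Pi:=\phi\pi\quad(u\to\infty).
\]

\begin{assumption}\label{linear}
The rates are locally Lipschitz, and they are $C^2$ on a neighbourhood of $h^*$ in $\R_+^q$. The Jacobian $J$ of $\theta$ at $h^*$ is stable.
\end{assumption}

Under this assumption, a rate that vanishes at $h^*$ has a minimum there. So its gradient $\nabla_S$ in the coordinates of $S$ is zero, its gradient $\nabla_Z$ is nonnegative, and its Hessian $\nabla_S^2$ is positive semidefinite. By \eqref{balance}, $J$ is then block triangular. Its diagonal blocks $J_S$ and $J_Z$ are stable, and $J_Z\ge A^*_Z$ entrywise. Both $J_Z$ and $A_Z^*$ are nonnegative off the diagonal, so $0\le e^{uA_Z^*}\le e^{uJ_Z}$. Therefore $A_Z^*$ is stable, and $-J_Z^{-1}$ and $-(A_Z^*)^{-1}$ are nonnegative.

From now on either Assumption \ref{linear} holds or $Z=\emptyset$. Define a column vector $u^a$ and a row vector $v^a$ in $\R^q_+$ as follows. On $S$ put
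\[
u^a_i=h_i^*\phi_{ia},\qquad v_j^a=\pi_{aj}/h_j^*.
\]
On $Z$ put $u^a=0$, and determine the \emph{reproductive values} $v^a_k$ from
\begin{equation}\label{vZ}
\sum_{k\in Z}v^a_kA^*_{kl}=-\sum_{j\in Q_a}v^a_j\beta^*_{lj},\qquad l\in Z.
\end{equation}
For $a\ne b$, the flux of reproductive value from colony $b$ to colony $a$ is
\[
F_{ab}(h)=v^aA(h)u^b=\sum_{i\in S\setminus Q_a}\ \sum_{j\in Q_a\cup Z}u_i^b\,\beta_{ij}(h)\,v_j^a .
\]
Every rate in this sum vanishes at $h^*$.

If the rates are locally Lipschitz, let $\Omega_u$ be the flow of $\dot\mu=A(H(\mu))\mu$ on $\mathcal M_F(E)^q$, and let $U_{\rm eq}$ be the set of densities attracted to $h^*$ under $\dot h=\theta(h)$. We write $\Omega(\mu)=\lim_{u\to\infty}\Omega_u(\mu)$. Lemma \ref{layer} shows that this limit exists wherever we use it.

\subsection{The limiting process}

For $\nu=(\nu_1,\dots,\nu_r)\in\mathcal P(E)^r$ let $\Psi(\nu)=\sum_au^a\nu_a\in\mathcal M_F(E)^q$. Define
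\[
L_a=\sum_{j\in Q_a}\pi_{aj}B_j+\sum_{i,j\in Q_a}v_j^a\beta^*_{ij}h_i^*C_{ij},\qquad
\gamma_a=\sum_{j\in Q_a}(v^a_j)^2h_j^*\rho_j^*.
\]
As in \cite{Gupta}, we assume that the closure of $L_a$ on $\mathcal D_0$ generates a Feller semigroup. The slow input into type $j$ is the measure
\[
I_j(\mu)=\kappa_j^*\Theta_j+\sum_{i\in S}\bb^*_{ij}\,\mu_i .
\]
Let $m_{ab}(\nu)\ge0$, $a\neq b$, be functions of the form $g_0+\sum_c\la g_c,\nu_c\ra$ with $g_0\in\R$ and $g_c\in C(E)$. With $\mu=\Psi(\nu)$, put
\begin{align*}
D_af(\nu)={}&\la L_af,\nu_a\ra+\Big\la f-\la f,\nu_a\ra,\ \sum_{j\in Q}v_j^a\big(I_j(\mu)-\dd_j^*\mu_j\big)\Big\ra\\
&+\sum_{b\ne a}m_{ab}(\nu)\la f,\nu_b-\nu_a\ra .
\end{align*}
A \emph{Fleming-Viot system with migration rates $m$} is a continuous $\mathcal P(E)^r$-valued process $\nu$ such that, for $f,g\in\mathcal D_0$, the processes
\[
M_a^f(t)=\la f,\nu_a(t)\ra-\la f,\nu_a(0)\ra-\int_0^tD_af(\nu(s))\,ds
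\]
are martingales with
\[
\la M_a^f,M_b^g\ra_t=\ind_{a=b}\,2\gamma_a\int_0^t\big(\la fg,\nu_a\ra-\la f,\nu_a\ra\la g,\nu_a\ra\big)\,ds.
\]
Its law is determined by its initial law (Lemma \ref{unique}). If $A^*$ is irreducible, then $Z=\emptyset$ and $r=1$, and $\nu$ is the Fleming-Viot process of \cite{Gupta}.

\subsection{The main results}

Under Assumption \ref{linear}, let $\Sigma$ be the solution of
\[
J_S\Sigma+\Sigma J_S^T+2\operatorname{Diag}(\rho^*_jh_j^*)_{j\in S}=0,
\]
and put
\[
\bar z(\mu)=-J_Z^{-1}\Big(\la1,I_k(\mu)\ra+\tfrac12\tr\big(\Sigma\,\nabla^2_S\theta_k(h^*)\big)\Big)_{k\in Z}.
\]
We shall see that $\Sigma/N$ is the time-averaged covariance of the density, and that $\bar z$ gives the time-averaged numbers of individuals of the absent types.

\begin{theorem}\label{thm1}
Let Assumption \ref{linear} hold. Suppose that $\mu^N(0)\Rightarrow\mu(0)$ and $H(\mu(0))\in U_{\rm eq}$ a.s. Then $\mu^N(\cdot+t_N)\Rightarrow\Psi(\nu)$ for every admissible $t_N$. Here $\nu$ is the Fleming-Viot system with $\nu_a(0)=v^a\Omega(\mu(0))$ and migration rates
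\begin{equation}\label{mab}
m_{ab}(\nu)=\tfrac12\tr\big(\Sigma\,\nabla_S^2F_{ab}(h^*)\big)+\nabla_ZF_{ab}(h^*)\cdot\bar z(\Psi(\nu)).
\end{equation}
\end{theorem}

Thus the description by a single Fleming-Viot process extends to the case $r=1$, whether or not there are transient or absent types.

To state the second result, suppose that $Z=\emptyset$. For $i\ne j$ put
\[
c_{ji}(h)=\frac{\beta_{ij}(h)h_i}{(Nh_j+1)\sum_k\beta_{kj}(h)h_k},
\]
with $0/0=0$. Let $K_j^+(t)$ and $K_j^-(t)$ count the arrivals (births and immigrations) and the deaths of type $j$. Let $\Gamma$ be the matrix process with zero row sums and off-diagonal entries $\Gamma_{ji}(t)=\int_0^tc_{ji}(h^N(s-))\,dK_j^+(s)$. Define the stochastic matrices
\[
U^N(t,s)=\prod_{s<u\le t}\big(I+\Delta\Gamma(u)\big),
\]
with later factors on the left. They are functions of the path of $h^N$. In the basic model they are the transition matrices, given that path, of the type of an ancestral line from time $t$ back to time $s$.

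\begin{theorem}\label{thm2}
Suppose that $Z=\emptyset$, and that $q=1$ or $\rho_j^*>0$ for all $j$. Let $m$ be a constant $r\times r$ generator matrix. Consider the condition
\begin{equation}\label{line}
\sup_{t\le T}\big|\pi U^N(T,t)\phi-e^{(T-t)m}\big|\Rightarrow0\qquad\text{for every }T>0.
\end{equation}
\begin{itemize}
\item[(A)] Suppose that $\mu^N(0)\Rightarrow\mu(0)$, that $h^N\Rightarrow h^*$, and that \eqref{line} holds. Then $\mu^N(\cdot+t_N)\Rightarrow\Psi(\nu)$ for every admissible $t_N$, where $\nu$ is the Fleming-Viot system with migration rates $m$ and $\nu_a(0)=v^a\mu(0)$. If $\mu(0)=\Psi(\nu(0))$, then $\mu^N\Rightarrow\Psi(\nu)$.
\item[(B)] Conversely, consider the basic model with deterministic $h^N(0)\to h^*$. Suppose that $\mu^N\Rightarrow\Psi(\nu)$, with migration rates $m$, for every finite $E$, all $B_i$, and all initial locations such that $\mu^N(0)\to\Psi(\nu(0))$. Then $h^N\Rightarrow h^*$ and \eqref{line} holds.
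\item[(C)] If $r=1$, then \eqref{line} always holds. If $G$ has no transient state and $h^N\Rightarrow h^*$, then \eqref{line} is equivalent to
\begin{equation}\label{flux}
N\int_0^tF_{ab}(h^N(s))\,ds\Rightarrow m_{ab}\,t\qquad(a\ne b,\ t>0).
\end{equation}
\end{itemize}
The same statements hold along subsequences of $N$.
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $A^*$ is irreducible, and let $\nu$ be the Fleming-Viot process defined above.
\begin{itemize}
\item[(A)] If $\mu^N(0)\Rightarrow h^*\nu(0)$, then $\mu^N\Rightarrow h^*\nu$ if and only if $h^N\Rightarrow h^*$.
\item[(B)] Suppose that the rates are locally Lipschitz and that $h^*$ is asymptotically stable. If $\mu^N(0)\Rightarrow\mu(0)$ with $H(\mu(0))\in U_{\rm eq}$ a.s., then $\mu^N(\cdot+t_N)\Rightarrow h^*\nu$ for every admissible $t_N$, with $\nu(0)=v^1\Omega(\mu(0))$.
\end{itemize}
\end{corollary}

Theorem \ref{thm1} and Corollary \ref{cor}(B) each contain the main theorem of \cite{Gupta}. We do not give a criterion like Theorem \ref{thm2} when $Z\ne\emptyset$. For such equilibria our result needs linear stability, and Proposition \ref{counter}(C) shows that asymptotic stability is not a substitute.

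\section{Applications}

\subsection{Coexisting species and gene flow}

Consider the basic model in which every type breeds true, so that $\beta_{ij}\equiv0$ for $i\ne j$. Suppose that all $h_a^*$ and $\rho_a^*$ are positive. Then $F_{ab}\equiv0$. By Theorem \ref{thm2}, whenever the density converges, the species follow Fleming-Viot processes without exchange and with $\gamma_a=\rho_a^*/h_a^*$.

Next, let $\gamma_a>0$ and $m_{ab}\ge0$ be arbitrary, and take
\[
\beta_{aa}=\gamma_a,\qquad \rho_a(h)=\gamma_ah_a,\qquad
\beta_{ba}(h)=m_{ab}\frac{(h_a-1)^2}{1+(h_a-1)^2}\quad(b\ne a).
\]
At $h^*=(1,\dots,1)$ we have $A^*=0$, $J=-\operatorname{Diag}(\gamma)$, $\Sigma=I$ and $F_{ab}=\beta_{ba}$. Formula \eqref{mab} returns the given $m_{ab}$. So every finite stepping stone model arises from Theorem \ref{thm1}, from a population with no gene flow at equilibrium.

Finally, take three types with $\beta_{11}=\beta_{22}=1$, $\rho_1=h_1$, $\rho_2=h_2$, $\rho_3=1$, $\beta_{12}=h_3/(1+h_3)$ and $\bb_{13}(x,h)=g(x)$. Let all other birth, death and immigration terms vanish. Type 3 is a catalyst which is absent from $h^*=(1,1,0)$. Here $\bar z=\la g,\nu_1\ra$, so colony 2 receives mass from colony 1 at the state-dependent rate $m_{21}(\nu)=\la g,\nu_1\ra$.

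\subsection{Populations without a limit}

\begin{proposition}\label{counter}
For each property below there is a basic model with $q=2$, an asymptotically stable equilibrium $h^*$, and initial states $\mu^N(0)\to\mu(0)$ with $H(\mu(0))=h^*$, such that $\mu^N(t+t_N)$ has no limit in distribution for any $t>0$ and any admissible $t_N$.
\begin{itemize}
\item[(A)] The rates have Lipschitz derivatives, $Z=\emptyset$, and $J$ is stable.
\item[(B)] The rates are $C^3$ and $Z=\emptyset$.
\item[(C)] The rates are polynomials.
\end{itemize}
\end{proposition}

\begin{proof}
Let $E=\{0,1\}$ and $B_i=0$. Take $k=2$ for (A) and $k=4$ for (B). With $\xi=h_1-1$, put
\[
\beta_{11}=\beta_{22}=1,\quad \beta_{21}=0,\quad\beta_{12}=g(\xi),\quad\rho_1=1+\xi^{k-1},\quad\rho_2=h_2.
\]
Here $g\ge0$ is smooth away from $0$ and constant outside a compact set, $g(0)=0$, and
\[
g(\xi)=\xi^k\big(2+\sin\log\log\log(1/|\xi|)\big)\quad\text{for small }\xi\ne0 .
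\]
Since $g^{(n)}(\xi)=O(|\xi|^{k-n})$, the rates have the stated regularity. The equilibrium $(1,1)$ is asymptotically stable, and $J=-I$ if $k=2$. Start from $(\delta_0,\delta_1)$. Lemma \ref{layer}(A) gives $h^N\Rightarrow h^*$, so we may stop the process when $|\xi|$ exceeds $\delta_N$, for some $\delta_N\to0$.

The drift of $\xi^2$ is $-2Nh_1\xi^k+h_1(2+\xi^{k-1})$, and its martingale part tends to zero. Hence $N\int_0^t\xi^kds\Rightarrow t$ and $\E\int_0^t\xi^kds\le C/N$. By Jensen's inequality, $\E\int_0^t\xi^2ds\le CN^{-1/2}$. The drift of $\xi^4$ is at most $-2N\xi^{k+2}+C(\xi^2+N^{-2})$, so
\[
N\,\E\int_0^t\xi^k\ind_{|\xi|>N^{-1/8}}\,ds\le N^{5/4}\,\E\int_0^t\xi^{k+2}ds\le CN^{-1/4}.
\]
A nonzero value of $|\xi|$ is at least $1/N$. On $N^{-1}\le|\xi|\le N^{-1/8}$ the triple logarithm equals $\log\log\log N+o(1)$. Therefore
\[
N\int_0^t\beta_{12}(h^N)\,ds-(2+\sin\log\log\log N)\,t\Rightarrow0 .
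\]
For each $\lambda\in[1,3]$, Theorem \ref{thm2} thus applies along a subsequence with $m_{21}=\lambda$ and $m_{12}=0$. The limit has $\E\,\nu_2(t)(\{1\})=e^{-\lambda t}$, which depends on the subsequence.

For (C), take $\beta_{11}=\beta_{21}=1$, $\beta_{12}=\beta_{22}=0$ and $\rho_i=h_i$. Then $\theta(h)=(h_1-h_1^2+h_2,\,-h_2^2)$, and $(1,0)$ is asymptotically stable in $\R_+^2$. Start with $N$ individuals of type 1 at $0$. For odd $N$, add one individual of type 2 at $1$. For even $N$ there is never any mass at $1$. For odd $N$ the extra individual lives for an independent exponential time of mean one. While it lives, type 1 evolves as a one-type model with immigration $\kappa=1$, $\Theta=\delta_1$. Given that it survives to time $2t$, Theorem \ref{thm1} shows that $\mu_1^N(t+t_N)(\{1\})$ has a limit with mean $1-e^{-t}>0$. So the two subsequences have no common limit.
\end{proof}

\section{Proofs}

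Fix $T>0$. A sequence of processes is \emph{negligible} if its supremum on $[0,T]$ tends to zero in probability. We write $X\approx Y$ if $X-Y$ is negligible. A sequence is \emph{$C$-tight} if it is tight with continuous limit points. We often omit the index $N$, and $\int$ without limits means $\int_0^t$, viewed as a process in $t$.

We use three standard facts. First, martingales that start at zero, have jumps $O(1/N)$, and have predictable brackets with uniformly bounded derivatives are $C$-tight and have bounded moments of every order. Second, a martingale that starts at zero and has negligible bracket is negligible. Third,
\begin{equation}\label{product}
X\text{ is $C$-tight},\quad Y\approx0,\quad Y\text{ has tight total variation}\quad\Longrightarrow\quad\int X\,dY\approx0 .
\end{equation}
To see \eqref{product}, approximate $X$ by a step function on a fixed fine partition.

\subsection{The initial layer}

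\begin{lemma}\label{layer}
Suppose that the rates are locally Lipschitz and that $h^*$ is asymptotically stable.
\begin{itemize}
\item[(A)] If $h^N(0)\Rightarrow h^*$, then $h^N\approx h^*$.
\item[(B)] Suppose also that Assumption \ref{linear} holds or that $A^*$ is irreducible. Then $\Omega(\mu)$ exists whenever $H(\mu)\in U_{\rm eq}$. If $\mu^N(0)\Rightarrow\mu(0)$ with $H(\mu(0))\in U_{\rm eq}$ a.s., and $t_N$ is admissible, then there are times $s_N\le t_N/2$ with $\mu^N(s_N)\Rightarrow\Omega(\mu(0))$.
\end{itemize}
\end{lemma}

\begin{proof}
Until $h$ leaves a fixed bounded set, for $f\in\mathcal D_0$,
\begin{equation}\label{fluid}
\la f,\mu(t)\ra=\la f,\mu(0)\ra+N\int_0^tA(h)\la f,\mu\ra\,ds+R^f(t),
\end{equation}
where $R^f$ has bounded drift, bounded bracket derivative and jumps $O(1/N)$. So $R^f$ is $C$-tight. For fixed $\ell$, its largest oscillation over the intervals of length $\ell/N$ in $[0,T]$ tends to zero in probability.

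Given $\epsilon>0$, choose $\delta<\epsilon/2$ and $\ell$ such that every trajectory of $\dot h=\theta(h)$ starting within $\delta$ of $h^*$ stays within $\epsilon/2$ of $h^*$, and is within $\delta/2$ of it at time $\ell$. Stop \eqref{fluid}, with $f=1$, on leaving the ball of radius $\epsilon$. Suppose that the above oscillation is below a suitable constant. By Gronwall's inequality, on each interval $[n\ell/N,(n+1)\ell/N]$ the density then stays within $\delta/2$ of the accelerated trajectory with the same starting point. Induction on $n$ proves (A).

For (B), write $\Omega_u(\mu)=Y(u)\mu$, where $Y'=A(h(u))Y$, $Y(0)=I$, and $h(u)$ is the density along the flow. Under Assumption \ref{linear}, $h(u)\to h^*$ exponentially fast. The matrix $A^*$ is block triangular, with one diagonal block similar to $G$ and the other stable, so $e^{uA^*}$ converges. In the formula
\[
Y(u)=e^{uA^*}+\int_0^ue^{(u-s)A^*}\big(A(h(s))-A^*\big)Y(s)\,ds,
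\]
Gronwall's inequality shows that $Y$ is bounded, and dominated convergence shows that it converges.

If instead $A^*$ is irreducible, then for large $u$ the ratios $p_j=\la f,\Omega_u(\mu)_j\ra/h_j(u)$ solve $p'=G(u)p$, where the $G(u)$ are generator matrices tending to $G$. So $\max_j p_j$ is nonincreasing and $\min_j p_j$ is nondecreasing. Since $e^G$ has positive entries, their difference eventually contracts by a fixed factor in each unit of time. Thus $\Omega(\mu)$ exists in this case too.

For fixed $u$, \eqref{fluid} and Gronwall's inequality give $\mu^N(u/N)\Rightarrow\Omega_u(\mu(0))$. Take $s_N=u_N/N$, with $u_N\to\infty$ slowly enough.
\end{proof}

Since $H(\Omega(\mu(0)))=h^*$ and $t_N-s_N$ is admissible, we can restart the process at $s_N$. \emph{From now on we may therefore assume that $\mu^N(0)\Rightarrow\mu(0)$ and $h^N\approx h^*$.}

Choose $\delta_N\to0$ such that the first time $\tau$ at which $|h^N-h^*|\ge\delta_N$ satisfies $\P(\tau\le T)\to0$. All processes below are stopped at $\tau$. On the event $\tau=0$, ratios that are undefined are given an arbitrary fixed value. The symbol $O(\eps)$ denotes a quantity bounded by a deterministic sequence tending to zero. We put $z=(h_k)_{k\in Z}$.

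\subsection{Identification of the limit}

The intensity measures of the arrivals and the deaths of type $j$ are
\begin{align*}
\alpha_j^+&=N^2\sum_i\beta_{ij}(h)\,\mu_iP^N_{ij}+N\sum_i\bb_{ij}(\cdot,h)\mu_i+N\kappa_j(h)\Theta_j,\\
\alpha_j^-&=\big(N^2\rho_j(h)+N\dd_j(\cdot,h)\big)\mu_j .
\end{align*}
Fix $f\in\mathcal D_0$ and put $p_j=\la f,\mu_j\ra/h_j$ for $j\in S$. An arrival or a death at $x$ changes $p_j$ by $\pm(f(x)-p_j)/(Nh_j\pm1)$. As $\la f-p_j,\mu_j\ra=0$, we obtain
\begin{equation}\label{dp}
dp_j=(y_j+g_j)\,dt+dM_j,
\end{equation}
where
\begin{align}
y_j&=\frac{N}{h_j+1/N}\sum_{i\in Q}\beta_{ij}(h)\la f-p_j,\mu_i\ra,\label{y}\\
h_j^*g_j&=\la B_jf,\mu_j\ra+\sum_{i\in S}\beta^*_{ij}\la C_{ij}f,\mu_i\ra+\la f-p_j,I_j(\mu)-\dd_j^*\mu_j\ra+O(\eps).\label{g}
\end{align}
The martingales $M_j$ are orthogonal and have jumps $O(1/N)$. Since $f^2\in\mathcal D_0$, motion and dispersal contribute $O(1/N)$ to their brackets, and
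\begin{equation}\label{bracket}
\frac{d\la M_j\ra}{dt}=\frac1{(h_j^*)^{2}}\Big\la(f-p_j)^2,\ \sum_{i\in S}\beta^*_{ij}\mu_i+\rho_j^*\mu_j\Big\ra+O(\eps).
\end{equation}
Let $G^N$ be the generator matrix on $S$ with off-diagonal entries $\beta_{ij}(h)h_i/(h_j+1/N)$ in position $(j,i)$. Then $G^N=G+O(\eps)$ and $y=NG^Np+O(N|z|)$. Finally, put
\[
\nu_a^N=\sum_{j\in Q_a}\pi_{aj}\frac{\mu_j}{h_j},\qquad X=\pi p,\qquad\eta=(I-\Pi)p .
\]
Thus $X_a=\la f,\nu_a^N\ra$, we have $\eta_j=p_j-X_a$ for $j\in Q_a$, and
\begin{equation}\label{fuse}
\la f,\mu_i-\Psi_i(\nu^N)\ra=O(|\eta|)+O(\eps),\qquad i\in Q.
\end{equation}

\begin{lemma}\label{mix}
If $N\int|z|\,ds$ is $C$-tight, then $\eta(t)\approx e^{NtG}\eta(0)$. Consequently $\int|\eta|\,dR\approx0$ for every $C$-tight sequence of increasing processes $R$.
\end{lemma}

\begin{proof}
By \eqref{dp}, $dp=NGp\,dt+dY$, where $Y$ is the sum of a $C$-tight process and one with derivative $N\,O(\eps)$. For fixed $\ell$, the largest oscillation of $Y$ over intervals of length $\ell/N$ tends to zero in probability. With $s=(t-\ell/N)^+$, variation of constants and integration by parts give
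\[
\eta(t)\approx(e^{N(t-s)G}-\Pi)\,p(s).
\]
If $s=0$, the right side is $e^{NtG}\eta(0)$. If $s>0$, both the right side and $e^{NtG}\eta(0)$ are bounded by $C\sup_{u\ge\ell}|e^{uG}-\Pi|$. Let $\ell\to\infty$. For the last assertion, split the integral at a small fixed time.
\end{proof}

By \eqref{fuse} and the density of $\mathcal D_0$, the lemma lets us replace $\mu^N$ by $\Psi(\nu^N)$ against any continuous test function, inside such time integrals.

\begin{proposition}\label{reduce}
Suppose that $N\int|z|\,ds$ is $C$-tight and that, for all $a$ and all $f\in\mathcal D_0$,
\begin{equation}\label{goal}
\int(\pi y)_a\,ds\approx\int\Big[\sum_{b\ne a}m_{ab}(\nu^N)(X_b-X_a)+\sum_{k\in Z}v^a_k\la f-X_a,I_k(\mu)\ra\Big]ds .
\end{equation}
Then $\mu^N(\cdot+t_N)\Rightarrow\Psi(\nu)$ for every admissible $t_N$, where $\nu$ is the Fleming-Viot system with migration rates $m$ and $\nu_a(0)=v^a\mu(0)$. If $\mu(0)=\Psi(\nu(0))$, we may take $t_N=0$.
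\end{proposition}

\begin{proof}
Apply $\pi$ to \eqref{dp}. By \eqref{g}, \eqref{goal} and Lemma \ref{mix},
\[
X_a(t)\approx X_a(0)+\int_0^tD_af(\nu^N)\,ds+(\pi M)_a(t).
\]
For $j\in Q_a$, only $i\in Q_a$ contribute to \eqref{bracket}. Using \eqref{balance} and Lemma \ref{mix}, we find
\[
\la(\pi M)_a\ra\approx2\gamma_a\int\big(\la f^2,\nu_a^N\ra-\la f,\nu_a^N\ra^2\big)ds .
\]
The martingales of different colonies are orthogonal. In particular $\la f,\nu_a^N\ra$ is $C$-tight for $f$ in a dense set. As $\mathcal P(E)$ is compact, $\nu^N$ is $C$-tight. The martingales have bounded fourth moments, so every limit point satisfies the martingale problem of Section 2.3, the mixed brackets being obtained by polarization. Lemma \ref{unique} gives $\nu^N\Rightarrow\nu$.

By Lemma \ref{mix}, $\eta$ tends to zero uniformly on $[t_N,T]$. It does so on $[0,T]$ if $\mu(0)=\Psi(\nu(0))$. The conclusion follows from \eqref{fuse} and the continuity of $\nu$.
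\end{proof}

\subsection{Linearly stable equilibria}

Let Assumption \ref{linear} hold. Put
\[
\xi=(h_j-h_j^*)_{j\in S},\qquad w=1+N|\xi|^2+N|z|,\qquad W=\int w\,ds .
\]
Note that $w/N=O(\eps)$. If $\psi$ is $C^2$ near $h^*$ with $\psi(h^*)=0$ and $\nabla_S\psi(h^*)=0$, then Taylor's formula gives
\begin{equation}\label{taylor}
N\psi(h)=\tfrac12N\xi^T\nabla_S^2\psi(h^*)\xi+N\nabla_Z\psi(h^*)\cdot z+O(\eps)w .
\end{equation}
This applies to $F_{ab}$, to $\theta_k$ for $k\in Z$, and to every rate that vanishes at $h^*$. In particular such a rate is $O(w/N)$. We also have
\begin{equation}\label{dxi}
d\xi=\big(NJ_S\xi+O(w)\big)dt+dM^\xi,\qquad \frac{d\la M^\xi\ra}{dt}=2\operatorname{Diag}(\rho_j^*h_j^*)+O(\eps).
\end{equation}

\begin{lemma}\label{average}
The sequence $W$ is $C$-tight, and $N\int F_{ab}(h)\,ds\approx\int m_{ab}(\nu^N)\,ds$ with $m_{ab}$ given by \eqref{mab}.
\end{lemma}

\begin{proof}
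By \eqref{dxi}, the drift of $\xi\xi^T$ is
\[
N(J_S\xi\xi^T+\xi\xi^TJ_S^T)+2\operatorname{Diag}(\rho_j^*h_j^*)+O(\eps)w .
\]
Its martingale part has bracket $O(\eps)$, and $\xi\xi^T\approx0$. The map $Y\mapsto J_SY+YJ_S^T$ is invertible, so
\begin{equation}\label{av1}
N\int\xi\xi^Tds\approx\Sigma t+O(\eps)W .
\end{equation}
For $k\in Z$, the drift of $z_k$ is $N\theta_k(h)+\la1,I_k(\mu)\ra+O(\eps)$, and its bracket has derivative $O(w/N)$. Since $z\approx0$, \eqref{taylor} and \eqref{av1} give
\begin{equation}\label{av2}
N\int z\,ds\approx\int\bar z(\mu)\,ds+O(\eps)W .
\end{equation}
The function $\bar z(\mu)$ is bounded and $z\ge0$. Hence $W(T)\le C+O(\eps)W(T)$ with probability tending to one, and $W(T)$ is tight. So the error terms in \eqref{av1} and \eqref{av2} are negligible. This shows that $W$ differs negligibly from a uniformly Lipschitz process. Now apply \eqref{taylor} to $F_{ab}$, and use Lemma \ref{mix} to replace $\bar z(\mu)$ by $\bar z(\Psi(\nu^N))$.
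\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemmas \ref{layer} and \ref{average} and Proposition \ref{reduce}, it remains to prove \eqref{goal}. Fix $a$, and split $\int(\pi y)_a\,ds$ into $Y_1+Y_2+Y_3$ according as the parental type $i$ in \eqref{y} lies in $Q_a$, in $S\setminus Q_a$, or in $Z$.

\emph{Parents in the colony.} Let $\eta^a$ and $G_a$ be the restrictions of $\eta$ and $G$ to $Q_a$. For $i,j\in Q_a$, the difference $G^N_{ji}-G_{ji}$ is a linear function of $\xi$ up to $O(w/N)$, and $p_i-p_j=\eta_i-\eta_j$. Since $\pi G=0$, the term $Y_1$ is a fixed linear combination of the entries of $N\int\xi(\eta^a)^Tds$, plus $O(\int|\eta|\,dW)$. By \eqref{dp},
\[
d\eta^a=\big(NG_a\eta^a+O(N|\xi||\eta|+w)\big)dt+dM^\eta,
\]
where $M^\eta$ is a fixed linear image of $(M_j)_{j\in Q_a}$. For $j\in Q_a$, the martingale $M_j$ is orthogonal to $M^\xi_i$ for $i\neq j$, and
\[
\frac{d\la M_j^\xi,M_j\ra}{dt}=\frac1N\sum_\pm\frac{\la f-p_j,\alpha_j^\pm\ra}{Nh_j\pm1}=\frac{y_j+O(1)}N=O(|\eta|)+O(\eps).
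\]
Together with \eqref{dxi}, this shows that the drift of $\xi(\eta^a)^T$ is
\[
N\big(J_S\xi(\eta^a)^T+\xi(\eta^a)^TG_a^T\big)+\big(O(|\eta|)+O(\eps)\big)w .
\]
Its bracket has derivative $O(|\eta|^2)+O(\eps)$. By Lemma \ref{mix}, the integrated error and the martingale are negligible. So is $\xi(\eta^a)^T$ itself. The eigenvalues of $Y\mapsto J_SY+YG_a^T$ have negative real parts, so this map is invertible. Therefore $N\int\xi(\eta^a)^Tds\approx0$, and $Y_1\approx0$.

The integrands of $Y_2$ and $Y_3$ are $O(w)$. Hence \eqref{dp} now shows that $X$ is $C$-tight. Moreover, Lemma \ref{mix} gives
\begin{align*}
Y_2&\approx N\int\sum_{j\in Q_a}\sum_{i\in S\setminus Q_a}v_j^a\beta_{ij}(h)\la f-X_a,\mu_i\ra\,ds,\\
Y_3&\approx N\int\sum_{j\in Q_a}\sum_{l\in Z}v_j^a\beta^*_{lj}\la f-X_a,\mu_l\ra\,ds .
\end{align*}

\emph{Parents of absent types.} For $k\in Z$ and $g\in\mathcal D_0$, the process $\la g,\mu_k\ra$ is negligible and has bracket $O(\eps)$. Its drift is
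\[
\Big\la g,\ N\sum_{l\in Z}A^*_{kl}\mu_l+N\sum_{i\in S}\beta_{ik}(h)\mu_i+I_k(\mu)\Big\ra+O(\eps)w .
\]
Multiply by $v_k^a$, sum over $k$, and use \eqref{vZ}. This gives
\[
N\int\sum_{j\in Q_a}\sum_{l\in Z}v_j^a\beta^*_{lj}\la g,\mu_l\ra\,ds\approx
\int\sum_{k\in Z}v_k^a\Big\la g,\ N\sum_{i\in S}\beta_{ik}(h)\mu_i+I_k(\mu)\Big\ra ds .
\]
Both sides have total variation $O(W(T))$. Using $g=f$, $g=1$ and \eqref{product}, we see that the relation also holds with $g=f-X_a(s)$.

\emph{Conclusion.} By \eqref{fuse},
\[
\la f-X_a,\mu_i\ra=\sum_{b\ne a}u_i^b(X_b-X_a)+O(|\eta|)+O(\eps),
\]
and $u^b$ vanishes on $Q_a$ for $b\ne a$. Every rate $\beta_{ij}(h)$ that remains in $Y_2+Y_3$ is $O(w/N)$. Therefore
\[
Y_2+Y_3\approx\int\Big[\sum_{b\ne a}NF_{ab}(h)(X_b-X_a)+\sum_{k\in Z}v_k^a\la f-X_a,I_k(\mu)\ra\Big]ds .
\]
Lemma \ref{average} and \eqref{product} yield \eqref{goal}.
\end{proof}

\subsection{Conditioning on the density}

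We turn to Theorem \ref{thm2}. Now $Z=\emptyset$, so Lemma \ref{mix} applies and $y=NG^Np$. If $q=1$, then $y=0$ and $U^N=1$, and the theorem follows from Proposition \ref{reduce}. So we assume that every $\rho_j^*$ is positive.

Write $\sigma=(j,\pm)$ for the kinds of event. The counting process $K_\sigma$ has intensity
\[
\lambda_\sigma=\la1,\alpha_\sigma\ra=N^2\bar\lambda_\sigma(h)+O(N),\qquad
\bar\lambda_j^+(h)=\sum_i\beta_{ij}(h)h_i,\quad\bar\lambda_j^-(h)=\rho_j(h)h_j .
\]
By \eqref{balance}, the $\bar\lambda_\sigma(h)$ are bounded away from zero before $\tau$. Let $\bar K_\sigma=K_\sigma-\int\lambda_\sigma ds$. The conditional mean of the jump of $p_j$ at an event of kind $(j,\pm)$ is the predictable process
\[
e_j^\pm=\pm\frac{\la f-p_j,\alpha_j^\pm\ra}{(Nh_j\pm1)\lambda_j^\pm}.
\]
Hence the martingale $\tilde M_j=M_j-\sum_\pm\int e_j^\pm d\bar K_j^\pm$ is orthogonal to every $\bar K_\sigma$. Its jumps are $O(1/N)$, and $d\la\tilde M_j\ra\le d\la M_j\ra$. We have
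\[
e_j^+=\sum_{i\ne j}c_{ji}(h)(p_i-p_j)+O(N^{-2}),\qquad e_j^-=O(N^{-2}).
\]
So \eqref{dp} takes the form
\begin{equation}\label{split}
dp(t)=d\Gamma(t)\,p(t-)+d\tilde M(t)+dV(t),
\end{equation}
where the total variation of $V$ on $[0,T]$ has bounded expectation. In the basic model the two error terms vanish, and $dV_j=h_j^{-1}\la B_jf,\mu_j\ra\,dt$.

Let $\mathcal H$ be the $\sigma$-field generated by the stopped path of $h^N$ on $[0,T]$. We shall integrate $\mathcal H$-measurable, right-continuous processes $Y$ of finite variation against $\tilde M$. Such integrands anticipate the future. The integrals are defined pathwise by
\[
\int_{(0,t]}Y(s)\,d\tilde M(s)=Y(t)\tilde M(t)-\int_{(0,t]}dY(s)\,\tilde M(s-).
\]

\begin{lemma}\label{condition}
For such integrands, $Y\approx0$ implies $\int Y\,d\tilde M\approx0$. In the basic model, $|Y|\le1$ implies
\[
\E\sup_{t\le T}\Big|\int_0^t Y\,d\tilde M_j\Big|^2\le4\,\E\la M_j\ra_T .
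\]
\end{lemma}

\begin{proof}
Put $\chi_\sigma=N^2\bar\lambda_\sigma/\lambda_\sigma-1$, which is $O(1/N)$. Let $D$ solve $dD=D_-\sum_\sigma\chi_\sigma d\bar K_\sigma$ with $D_0=1$. For real $n$, the drift of $D^n$ is
\[
D^n\sum_\sigma\big((1+\chi_\sigma)^n-1-n\chi_\sigma\big)\lambda_\sigma\le C_nD^n .
\]
Hence $\E D_T^2$ and $\E D_T^{-1}$ are bounded in $N$. The measure $\P_0=D_T\P$ is a probability, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{contiguous}
\P(\mathcal A)\le C\,\P_0(\mathcal A)^{1/2},\qquad\E_0[\tilde M_j]_T\le C\big(\E[\tilde M_j]_T^2\big)^{1/2}\le C,
\end{equation}
for every event $\mathcal A$. In the basic model $\P_0=\P$.

Let $\mathcal F_t$ be the filtration of the population. Under $\P_0$, $K_\sigma$ has intensity $N^2\bar\lambda_\sigma(h)$ up to $\tau$. So the stopped density is an $\mathcal F_t$-Markov chain with bounded rates. Let $R$ be a finite product of bounded functions of this chain at fixed times, and put $R_t=\E_0(R\mid\mathcal F_t)$. The Markov property and the backward equation give
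\[
dR_t=\sum_\sigma\zeta_\sigma\big(dK_\sigma-(1+\chi_\sigma)\lambda_\sigma dt\big)
\]
with bounded predictable $\zeta_\sigma$. The product rule then gives
\[
d(R_tD_t)=D_{t-}\sum_\sigma\big(\zeta_\sigma(1+\chi_\sigma)+R_{t-}\chi_\sigma\big)\,d\bar K_\sigma .
\]
Thus $R_tD_t$ is a square integrable $\P$-martingale orthogonal to $\tilde M_j$, and $R_tD_t\tilde M_j(t)$ is a $\P$-martingale. It follows that
\[
\E_0\big[(\tilde M_j(t)-\tilde M_j(s))\,\ind_{\mathcal A}R\big]=0\qquad(s\le t,\ \mathcal A\in\mathcal F_s).
\]
By the monotone class theorem, $\tilde M$ is a $\P_0$-martingale in the enlarged filtration $\mathcal F_t\vee\mathcal H$. In this filtration $Y$ is predictable. Doob's inequality now proves the second assertion.

For the first, choose $\epsilon_N\to0$ such that the event $\mathcal A_N=\{\sup_{t\le T}|Y|\le\epsilon_N\}\in\mathcal H$ has $\P$-probability tending to one. By Doob's inequality and \eqref{contiguous},
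\[
\E_0\Big[\ind_{\mathcal A_N}\sup_{t\le T}\Big|\int_0^tY\,d\tilde M\Big|^2\Big]\le C\epsilon_N^2 .
\]
The first inequality in \eqref{contiguous} transfers the convergence to $\P$.
\end{proof}

Define the $\mathcal H$-measurable stochastic matrices
\[
\Lambda(t)=\pi U^N(T,t),\qquad\Xi(t)=\Lambda(t)\phi .
\]
They satisfy $\Lambda(T)=\pi$ and $\Lambda(t-)=\Lambda(t)(I+\Delta\Gamma(t))$. Therefore the term $d\Gamma\,p$ in \eqref{split} cancels exactly in the product $\Lambda p$:
\begin{equation}\label{exact}
d(\Lambda p)=\Lambda(t)\,(d\tilde M+dV).
\end{equation}

\begin{lemma}\label{weights}
We have $\Lambda\approx\Xi\pi$.
\end{lemma}

\begin{proof}
The compensator of $\Gamma$ has derivative $N(G+O(\eps))$, and its martingale part is $C$-tight. So, for fixed $\ell$, the largest oscillation of $\Gamma(t)-NtG$ over intervals of length $\ell/N$ tends to zero in probability. The entries of $\Gamma$ are monotone. Hence its variation over each such interval is at most $C(1+\ell)$, with probability tending to one.

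The difference $Y(t)=U^N(t,s)-e^{N(t-s)G}$ satisfies
\[
Y(t)=\int_{(s,t]}d\Gamma(u)\,Y(u-)+\int_{(s,t]}d\big(\Gamma(u)-NuG\big)\,e^{N(u-s)G}.
\]
Integrate the last term by parts and apply Gronwall's inequality. We find that $Y(t)\to0$ in probability, uniformly over $0\le t-s\le\ell/N$. With $t'=(t+\ell/N)\wedge T$, this gives
\[
\Lambda(t)(I-\Pi)\approx\Lambda(t')\big(e^{N(t'-t)G}-\Pi\big).
\]
The right side is zero if $t'=T$, and it is at most $C|e^{\ell G}-\Pi|$ otherwise. Let $\ell\to\infty$, and note that $\Lambda\Pi=\Xi\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(A)]
Put $\hat\Lambda(t)=e^{(t-T)m}\Lambda(t)$. By \eqref{line} and Lemma \ref{weights}, $\hat\Lambda\approx\pi$. By \eqref{exact},
\[
d(\hat\Lambda p)=m\hat\Lambda p\,dt+\hat\Lambda\,(d\tilde M+dV).
\]
We may replace $\hat\Lambda$ by $\pi$ in each term, using Lemma \ref{condition} for the term with $\tilde M$. Comparing the result with \eqref{split} gives
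\[
\int\pi\,d\Gamma(s)\,p(s-)\approx\int mX\,ds .
\]
For $j\in Q_a$ and $i\ne j$ we have $G^N_{ji}|p_i-p_j|=O(|\eta|)+O(\eps)$, because $G_{ji}=0$ if $i\notin Q_a$. Also $c_{ji}\lambda_j^+=NG^N_{ji}(1+O(1/N))$, and $c_{ji}=O(G^N_{ji}/N)$. So the compensator of the left side is $\int\pi y\,ds$ up to an error $O(\int|\eta|\,ds)+O(\eps)$, and its bracket obeys the same bound. By Lemma \ref{mix}, $\int\pi y\,ds\approx\int mX\,ds$. This is \eqref{goal}, and Proposition \ref{reduce} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(B)]
The density converges because $H$ is continuous. In the basic model the law of $h^N$, and hence that of $\Xi$, does not depend on $E$, on the $B_i$, or on the initial locations. We choose these so that the sampling noise is weak.

Let $E=\{1,\dots,r\}$ and $\omega>0$. Put $B_jf(x)=\omega(f(a)-f(x))$ for $j\in Q_a$, and $B_j=0$ for transient $j$. Place the individuals so that $\nu_a(0)=\delta_a$. Taking for $f$ the indicators of all points of $E$, we regard $X$ as the matrix $X_{ab}=\nu_a^N(\{b\})$. Then $\pi\,dV=\omega(I-X)\,dt$. Call a process \emph{small} if its supremum on $[0,T]$ tends to zero in probability as first $N\to\infty$ and then $\omega\to\infty$.

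By hypothesis $X\Rightarrow\bar X$, where
\[
d\bar X=\omega(I-\bar X)\,dt+m\bar X\,dt+d\bar M,\qquad\bar X(0)=I,
\]
and $d\la\bar M_{ab}\ra=2\gamma_a\bar X_{ab}(1-\bar X_{ab})\,dt$. Thus $\bar X-I=\int e^{-\omega(t-s)}dY(s)$, where $Y=\int m\bar X\,ds+\bar M$ is $C$-tight uniformly in $\omega$. Integration by parts shows that $\bar X-I\to0$ uniformly in probability as $\omega\to\infty$. Then $\bar M\to0$ as well. Returning to the equation for $\bar X$, we conclude that
\begin{equation}\label{small}
X-I\quad\text{and}\quad\pi V(t)+mt\quad\text{are small}.
\end{equation}
By \eqref{bracket} and Lemma \ref{mix}, the bounded process $\la M_j\ra$ is small for each recurrent $j$. Lemmas \ref{condition} and \ref{weights} now show that
\[
\int\Lambda\,d\tilde M\approx\int\Xi\pi\,d\tilde M
\]
is small. So \eqref{exact} gives
\[
I-\Xi(t)=\int_t^T\Xi\,d(\pi V)+\text{small}.
\]
Each entry of $\pi V$ is monotone. By \eqref{small}, its variation on $[s,t]$ is at most $C(t-s)$ plus a small term, and so $|\Xi(t)-\Xi(s)|$ obeys the same bound. The partition argument behind \eqref{product} then lets us replace $d(\pi V)$ by $-m\,ds$. We obtain
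\[
\Xi(t)=I+\int_t^T\Xi(s)\,m\,ds+\text{small}.
\]
By Gronwall's inequality, $\Xi(t)-e^{(T-t)m}$ is small. As its law does not depend on $\omega$, it is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(C)]
If $r=1$, then $\Xi=1$ and $m=0$. Suppose now that $G$ has no transient state, and put $\Phi=\pi\Gamma\phi$. The columns of $\phi$ are the indicators of the colonies. So $\Phi$ has zero row sums and increasing off-diagonal entries. Since $\pi_{aj}>0$ on $Q_a$, the variation of $\Gamma\phi$ is dominated by $C\sum_{a\ne b}\Phi_{ab}$.

For $a\ne b$, the compensator of $\Phi_{ab}$ is $(1+O(\eps))N\int F_{ab}(h)\,ds$, and its bracket is $O(\eps)$. By monotonicity, \eqref{flux} is therefore equivalent to having $\Phi(t)\approx mt$ for every $T$. The definition of $\Lambda$ gives
\begin{equation}\label{back}
\Xi(t)=I+\int_{(t,T]}\Lambda(s)\,d\Gamma(s)\,\phi .
\end{equation}
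Suppose that $\Phi(t)\approx mt$. By \eqref{back} and Lemma \ref{weights}, $\Xi$ is $C$-tight and $\Xi(t)\approx I+\int_{(t,T]}\Xi\,d\Phi$. Then \eqref{product} and Gronwall's inequality give \eqref{line}.

Conversely, suppose that \eqref{line} holds. Then $\hat\Lambda\approx\pi$ and $\hat\Lambda\phi\approx I$. By \eqref{back}, $d(\hat\Lambda\phi)=m\hat\Lambda\phi\,dt-\hat\Lambda\,d\Gamma\,\phi$, so $\int\hat\Lambda\,d\Gamma\,\phi\approx mt$. Hence $|\Phi(t)-mt|$ is bounded by a negligible multiple of $1+\sum_{a\ne b}\Phi_{ab}(T)$. This shows first that $\Phi(T)$ is tight, and then that $\Phi(t)\approx mt$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{balance}, irreducibility forces $Z=\emptyset$ and $r=1$. If $q\ge2$, it also forces $\rho_j^*>0$ for all $j$. Part (A) follows from Theorem \ref{thm2}(A),(C) and the continuity of $H$. Part (B) follows from the same theorem, applied to the process restarted as in Lemma \ref{layer}.
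\end{proof}

\appendix
\section{Appendix}

The following lemma uses the moment method that is standard for Fleming-Viot processes with selection; see \cite{EK93}.

\begin{lemma}\label{unique}
For each initial law there is at most one law of a Fleming-Viot system with given migration rates.
\end{lemma}

\begin{proof}
Apart from the term with $L_a$, the drift is a polynomial of degree at most two in $\nu$. So
\[
D_af(\nu)=\la L_af,\nu_a\ra+\la\mathcal K_af,\nu_1^{\otimes2}\otimes\dots\otimes\nu_r^{\otimes2}\ra,
\]
where $\mathcal K_a:C(E)\to C(E^{2r})$ is given by a bounded signed kernel. The martingale problem extends to the domain of the closure of $L_a$. Let $T^a_t$ be the semigroup that it generates.

For a word $(a_1,\dots,a_k)$ consider the moment measure $\E[\nu_{a_1}(t)\otimes\dots\otimes\nu_{a_k}(t)]$, and put $c=\sum_{i<j,\,a_i=a_j}2\gamma_{a_i}$. Apply It\^o's formula to
\[
s\mapsto e^{-c(t-s)}\prod_{i=1}^k\la T^{a_i}_{t-s}f_i,\nu_{a_i}(s)\ra .
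\]
This expresses the moment at time $t$ as an initial term plus an integral against $e^{-c(t-s)}ds$. The integrand has two kinds of terms. Those of the first kind identify two variables. They involve words of length $k-1$ and have total weight $c$. The $k$ terms of the second kind apply some $\mathcal K_a$ to one variable, and involve words of length $k-1+2r$. By linearity and continuity, the formula holds for all test functions in $C(E^k)$.

Take two solutions whose laws agree at time $0$. Let $\Delta_n(t)\le2$ be the largest total variation distance between their moment measures, over words of length at most $n$. Put $R(t)=Cn\int_0^t\Delta_{n+2r}(s)\,ds$, where $C$ bounds the norms of the $\mathcal K_a$. For a word of length $k\le n$, the distance at time $t$ is at most
\[
\int_0^te^{-c(t-s)}\big(c\,\Delta_{k-1}(s)+R'(s)\big)\,ds .
\]
If $\Delta_{k-1}\le R$, this is at most $R(t)$. Induction on $k$, starting from $\Delta_0=0$, gives $\Delta_n\le R$. Iterating,
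\[
\Delta_n(t)\le\frac{2(Ct)^j}{j!}\prod_{i=0}^{j-1}(n+2ri),
\]
which tends to zero as $j\to\infty$ if $2rCt<1$. Repeating the argument on successive time intervals shows that the one-dimensional distributions agree at all times. If this is true for every initial law, then the solution of a martingale problem is unique in law \cite[Theorem 4.4.2 and Corollary 4.4.3]{EK}.
\end{proof}

\end{document}
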